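\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\detdet}{\textsf{det-det}}
\newcommand{\detrand}{\textsf{det-rand}}
\newcommand{\randdet}{\textsf{rand-det}}
\newcommand{\randrand}{\textsf{rand-rand}}
\newcommand{\avgavg}{\textsf{avg-avg}}
\newcommand{\avgmax}{\textsf{avg-max}}
\newcommand{\maxavg}{\textsf{max-avg}}
\newcommand{\maxmax}{\textsf{max-max}}
\newcommand{\fin}{\mathsf f_{in}}
\newcommand{\fov}{\mathsf f_{ov}}
\newcommand{\frd}{\mathsf f_{rd}}
\newcommand{\fpe}{\mathsf f_{pe}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\D}{\mathsf D}
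\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}

\title{Distributed Voting with a Deterministic Second Stage:\\
Optimal Avg-Max Distortion and the Value of Random Representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed voting, each of $k$ groups of voters elects a representative, and the rankings of the representatives determine the winner. We study the metric distortion of such mechanisms, continuing the work of \citet{abam}.

For deterministic mechanisms, we prove that the optimal \avgmax\ distortion is exactly $7$. The previous lower bound was $2+\sqrt5$. With $k$ groups the answer is $7-\Theta(1/k)$.

We then treat mechanisms that randomize only inside the groups, a class left open by Abam et al. For \avgavg, we give a mechanism with distortion at most $5+\min\{1/2,\sqrt{2\ln k/k}\}$ and a lower bound of $5-12/(k+2)$. For \maxavg\ and \maxmax, the optimal distortion is $3$. For \avgmax, it is $7$ if the second stage is neutral. Without neutrality, the second stage can extract randomness from the names of the representatives and achieve $3+2\sqrt2+\varepsilon$ for all large $k$, but no mechanism has distortion below $57/11$.

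Finally, for fully randomized mechanisms with $n\ge2$ voters, the optimal distortion is $3-2/n$ for \avgavg\ and $3$ for \avgmax.
\end{abstract}

\section{Introduction}

A voting rule sees rankings, but the quality of its outcome depends on the costs behind those rankings. \emph{Distortion} \citep{pr} measures the resulting loss as the worst-case ratio between the cost of the winner and that of the best candidate. In the metric version \citep{abeps}, costs are distances in an unknown metric space.

Many elections lose further information because they are held in two stages. An \emph{in-group} rule picks a representative candidate for each group, and an \emph{over-group} rule picks the winner after consulting only the representatives. \citet{afv} evaluate such mechanisms under four objectives, obtained by taking an average or a maximum over the groups and within them. \citet{abam} allow either stage to be randomized. This gives the classes \detdet, \detrand, \randdet\ and \randrand. In the names of both objectives and classes, the first word refers to the over-group level.

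Abam et al.\ settle the class \randdet, as well as the objectives \maxavg\ and \maxmax\ for \detdet\ and \randrand. For deterministic mechanisms under \avgmax, they lower the upper bound from $11$ to $7$, against a lower bound of $2+\sqrt5$. They ask for the remaining gaps to be closed, and they single out \detrand\ as a class to which their techniques do not apply. We address both questions.

\subsection{Further Related Work}

\paragraph{Deterministic mechanisms.}
The optimal distortion of a centralized deterministic rule is $3$ \citep{abeps,ghs,kk}. Distributed distortion was introduced by \citet{fmv} for normalized utilities. On the line, the optimal distributed distortion is $7$ for \avgavg\ \citep{fv21,afv} and $2+\sqrt5$ for \avgmax\ \citep{afv,voudouris}. Our lower bound shows that general metrics are strictly harder than the line for \avgmax.

\paragraph{Randomized mechanisms.}
Random Dictatorship has centralized distortion $3-2/n$ \citep{ap}. \citet{crww} obtained a constant below $3$, which has since been improved; see \citet{ye} and \citet{cai}. Randomized distributed mechanisms for normalized utilities were studied by \citet{fv24}.

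\subsection{Our Contributions}

Table~\ref{tab:results} lists our bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llccc}
\toprule
Class & Objective & Previously & Lower bound & Upper bound\\
\midrule
\detdet & \avgmax & $[2+\sqrt5,\,7]$ & $7-\frac{18}{k+2}$ & $7-\frac6{k+1}$\\
\midrule
\detrand & \avgavg & $[3-\frac2k,\,11]$ & $5-\frac{12}{k+2}$ & $5+\min\{\frac12,\sqrt{2\ln k/k}\}$\\
& \avgmax, neutral & $[3-\frac2n,\,7]$ & $7-\frac{18}{k+2}$ & $7-\frac6{k+1}$\\
& \avgmax & $[3-\frac2n,\,7]$ & $\frac{57}{11}-\frac{48}{11k}$ if $12\mid k$ & $3+2\sqrt2+\varepsilon$, large $k$\\
& \maxavg & $[3,5]$ & $3^\dagger$ & $3$\\
\midrule
\randrand & \avgavg & $[3-\frac2n,\,3-\frac2{kn^*}]$ & $(3-\frac2n)^\dagger$ & $3-\frac2n$\\
& \avgmax & $[3-\frac2n,\,3]$ & $3$ & $3^\dagger$\\
\bottomrule
\end{tabular}
\caption{Bounds in general metric spaces with $n$ voters, $k$ groups and largest group size $n^*$. Entries marked $\dagger$ are due to \citet{abam}. The earlier intervals for \detrand\ are those inherited from the other classes.}
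\label{tab:results}
\end{table}

\paragraph{Deterministic distributed mechanisms.}
Our main result, Theorem~\ref{th:dd-lower}, shows that the bound of $7$ for \avgmax\ is optimal. It holds even if groups have two voters, representatives rank all candidates, and any candidate may win. The proof has two parts. A cyclic profile prevents the over-group rule from locating the optimum. A Ramsey argument then forces the in-group rule to produce this profile in $k$ different metrics. The second part extends the Bias Tournament of Abam et al.\ from one tournament to a family of them.

\paragraph{Randomization within groups.}
We combine Random Dictatorship with a rule that repeatedly deletes two mutually farthest representatives. Its \avgavg\ distortion is at most $5.5$, whereas deterministic mechanisms cannot beat $7$, and it is optimal as $k\to\infty$. For \avgmax, random representatives do not help in the worst case if the over-group rule ignores the names of candidates. They do help, for large $k$, if it may use the names. We do not determine the exact worst case over all $k$ for \avgavg, nor the exact \avgmax\ distortion without neutrality.

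\paragraph{Fully randomized mechanisms.}
Two short arguments close the remaining gaps for \randrand\ as functions of $n$.

\paragraph{Origins of the techniques.}
Our elimination rule is the ordinal greedy matching procedure of \citet{as}, used here to choose a winner, in the spirit of Plurality Veto \citep{kk}. Obtaining order-invariant behavior from Ramsey's theorem is an idea familiar from \citet{yao}. A related cyclic family of indistinguishable metrics is used for ordinal Steiner trees in \citet{ogo}. Our bound on selection bias follows the approach of \citet{rz}. That a random function extracts randomness from every source in a small family is standard; see \citet{tv}.

\section{Basic Notations}

An instance has $n$ voters, partitioned into groups $g_1,\dots,g_k$ of sizes $n_1,\dots,n_k$, and a candidate set $\C=[m]$. Voters and candidates lie in a metric space with distance $d$, and several may share a point. Every voter and every candidate has a strict ranking of $\C$ in nondecreasing order of distance, and a candidate ranks itself first. As in \citet{abam}, the way ties are broken is part of the instance. The first choice of voter $v$ is $\tp(v)$.

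Let $\cost_i(c)$ be the average or the maximum of $d(v,c)$ over $v\in g_i$, and let $\cost(c)$ be the average or the maximum of $\cost_i(c)$ over $i$. For example, \avgmax\ is $\frac1k\sum_i\max_{v\in g_i}d(v,c)$.

A mechanism is a pair $\Psi=(\fin,\fov)$. The rule $\fin$ sees only the list of rankings of one group $g_i$ and returns a representative $r_i\in\C$. If it is randomized, the groups use independent randomness. The rule $\fov$ sees the group sizes and the list $(r_1,\dots,r_k)$ and returns the winner $w$. Two models are in use.
\begin{itemize}
\item In the \emph{unrestricted model}, $\fov$ also sees the representatives' rankings of $\C$ and may return any candidate. If $k=1$, the representative wins. This is the model of \citet{afv}, which Abam et al.\ adopt for \detdet.
\item In the \emph{representative model}, $\fov$ sees only how the representatives rank one another, and it must return one of them. Abam et al.\ use this model for randomized mechanisms.
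\end{itemize}
We use the same model as they do for each class. All our upper bounds are attained in the representative model, so they hold in both. We call $\fov$ \emph{neutral} if renaming the candidates in its input renames its output accordingly.

The distortion $\D(\Psi)$ is the supremum of $\E[\cost(w)]/\min_c\cost(c)$ over all instances, and $\D_k(\Psi)$ is the supremum over instances with $k$ groups. In upper-bound proofs, $o$ is an optimal candidate and
\[
x(c)=d(c,o),\qquad x_i=x(r_i),\qquad X=\sum_{i=1}^k x_i .
\]
Random Dictatorship, $\frd$, returns the first choice of a uniformly random voter. Our main over-group rule is the following.

\begin{definition}[Pair Elimination, $\fpe$]
View the ranking of each $r_i$ as a ranking of the indices $1,\dots,k$, ordering equal representatives by index. Start with $Q=[k]$. While $|Q|\ge3$, let each $i\in Q$ point to its last choice in $Q\setminus\{i\}$, and delete two consecutive indices of a cycle of pointers (say the lexicographically first such pair). Return $r_h$, where $h$ is the smallest remaining index.
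\end{definition}

This rule is deterministic and neutral.

\subsection*{Basic Observations}

The triangle inequality gives the following.

\begin{observation}\label{ob:triangle}
For all four objectives, $\cost_i(c)\le\cost_i(o)+x(c)$ and $\cost(c)\le\cost(o)+x(c)$. For every voter $v$, we have $x(\tp(v))\le2d(v,o)$.
\end{observation}

\begin{observation}\label{ob:top}
Suppose that $\Psi$ has finite distortion and that all voters of a group rank a nonempty set $T$ above $\C\setminus T$. Then $\fin$ returns a member of $T$ with probability $1$.
\end{observation}
\begin{proof}
Let this be the only group. Put its voters and $T$ at one point and all other candidates at another. The representative wins, and only the members of $T$ have cost zero.
\end{proof}

\begin{lemma}\label{le:pair}
If Pair Elimination deletes $\{a,b\}$ while $h$ is still present, then
\[
\max\{d(r_a,r_h),\,d(r_b,r_h),\,\tfrac23x_h\}\le x_a+x_b .
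\]
If $h$ is the winning index, then
\begin{equation}\label{eq:budget}
x_h+\sum_{i\ne h}\max\{d(r_i,r_h),\tfrac23x_h\}\le2X
\qquad\text{and}\qquad x_h\le\frac{3X}{k+1}.
\end{equation}
\end{lemma}
\begin{proof}
If $i$ points to $j$ and $j$ points to $l$, then $d(r_j,r_l)\ge d(r_i,r_j)$. Hence all pointers on a cycle have the same length. It follows that $d(r_a,r_h)$ and $d(r_b,r_h)$ are both at most $d(r_a,r_b)\le x_a+x_b$. Therefore $x_h\le\min\{x_a,x_b\}+x_a+x_b\le\frac32(x_a+x_b)$.

Now let $h$ win. Give both members of every deleted pair $\{a,b\}$ the budget $x_a+x_b$. Do the same for the final pair if two indices survive, and give $h$ the budget $2x_h$ if it survives alone. The budgets sum to $2X$. The budget of each $i$ is at least $\max\{d(r_i,r_h),\frac23x_h\}$, and that of $h$ is at least $x_h$. This proves the first inequality in \eqref{eq:budget}. The survivors have total budget at least $2x_h$, and at least $k-2$ indices are deleted. So $2X\ge2x_h+\frac23(k-2)x_h$, which is the second inequality.
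\end{proof}

\section{Resolving the \avgmax\ Distortion for \detdet}\label{sec:dd}

\subsection{Upper Bounds}

We first sharpen the bound of $7$ for each fixed number of groups.

\begin{theorem}\label{th:dd-upper}
Let $\fin$ return the first choice of the first voter. For \avgmax, we have $\D_k((\fin,\fpe))\le7-\frac6{k+1}$.
\end{theorem}
\begin{proof}
Observation~\ref{ob:triangle} gives $X\le2k\,\cost(o)$. By \eqref{eq:budget},
$\cost(w)\le\cost(o)+x(w)\le(1+\frac{6k}{k+1})\cost(o)$.
\end{proof}

\subsection{Lower Bounds}

In this subsection, the subscripts of $r$ and $o$ are taken modulo $k$. We use Ramsey's theorem \citep{ramsey}: for all $N,M,c$ there is an $m$ such that every $c$-coloring of the $N$-subsets of $[m]$ is constant on the $N$-subsets of some $M$-set.

\begin{lemma}\label{le:ramsey}
For every $k\ge2$ there is an $m$ with the following property. Given a tournament $\T_S$ on each set $S\subseteq[m]$, there are distinct $r_1,\dots,r_k,o_1,\dots,o_k\in[m]$ and sets $S_1,\dots,S_k\subseteq[m]$ such that
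\begin{enumerate}
\item[(i)] of these $2k$ elements, $S_t$ omits exactly $r_t$ and $o_{t+1}$;
\item[(ii)] $S_1\cap\dots\cap S_k=\emptyset$;
\item[(iii)] $r_s$ beats $o_t$ in $\T_{S_t}$ whenever $s\ne t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N$ so that every $2$-coloring of the pairs of $[N]$ has a monochromatic set of size $2k-2$. Color each $N$-set $S\subseteq[m]$ by the tournament on $[N]$ that corresponds to $\T_S$ under the increasing bijection. If $m$ is large enough, there is a set $H$ of size $2k+(2k+1)kN$ all of whose $N$-subsets have the same color $\T$. By the choice of $N$, there are positions $p_1<\dots<p_{2k-2}$ among which, in $\T$, either the smaller always beats the larger or the larger always beats the smaller.

Pick a $2k$-set $K\subseteq H$ that leaves $kN$ elements of $H$ in each of its $2k+1$ gaps, including the two outer gaps. In every gap, reserve a separate set of $N$ elements for each $t\in[k]$. If smaller positions win, call the lower half of $K$ $r_1,\dots,r_k$ and the upper half $o_1,\dots,o_k$. Otherwise exchange the roles of the halves.

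Extend $K\setminus\{r_t,o_{t+1}\}$ to an $N$-set $S_t$, using elements reserved for $t$, so that the $2k-2$ original elements occupy positions $p_1,\dots,p_{2k-2}$. This is possible because every gap offers $N$ such elements. Then (i) holds by construction, and (iii) holds because $S_t$ has color $\T$. Every element of $K$ is missing from some $S_t$, and every other element belongs to at most one $S_t$. This gives (ii).
\end{proof}

\begin{theorem}\label{th:dd-lower}
For \avgmax, every \detdet\ mechanism $\Psi$ with finite distortion satisfies $\D_k(\Psi)\ge7-\frac{18}{k+2}$ for all $k\ge2$. This holds in the unrestricted model, with two voters per group. Consequently, the optimal \detdet\ distortion is exactly $7$.
\end{theorem}
\begin{proof}
Take $m$ from Lemma~\ref{le:ramsey}. For $S\subseteq\C$ and distinct $a,b\in S$, let $\pi(a,b,S)$ be the ranking
\[
a\succ b\succ S\setminus\{a,b\}\succ\C\setminus S,
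\]
with each set listed in increasing order. For $a<b$, apply $\fin$ to the two-voter profile $(\pi(a,b,S),\pi(b,a,S))$. By Observation~\ref{ob:top}, it returns $a$ or $b$. Let the returned candidate beat the other in $\T_S$, and take $r_s$, $o_t$ and $S_t$ from the lemma.

We construct instances $\mathcal I_1,\dots,\mathcal I_k$. In all of them, group $g_s$ will elect $r_s$, and $r_s$ will have the ranking
\begin{equation}\label{eq:cyclic}
r_s\succ o_{s+1}\succ o_{s+2}\succ\dots\succ o_{s+k-1}\succ(\text{all others, in increasing order})\succ o_s .
\end{equation}

\emph{Candidates in $\mathcal I_t$.} Define distances between distinct candidates as follows.
\begin{itemize}
\item $d(o_t,c)=2$ if $c\in S_t$, and $d(o_t,c)=6$ if $c\notin S_t$.
\item $d(r_s,o_j)=2$ if $s\ne t$ and $j$ lies in the cyclic interval $s+1,s+2,\dots,t$.
\item All remaining distances are $4$.
\end{itemize}
For $s\ne t$, the interval $s+1,\dots,t$ contains neither $t+1$ nor $s$. By (i), the first two items agree where they overlap, and every pair at distance $2$ lies inside $S_t$. A violated triangle would have sides $6,2,2$. But a side of length $6$ has an endpoint outside $S_t$, so no such triangle exists.

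The rankings \eqref{eq:cyclic} are consistent with this metric. For $s\ne t$, candidate $r_s$ is at distance $2$ from $o_{s+1},\dots,o_t$ and at distance $4$ from all other candidates. Candidate $r_t$ is at distance $6$ from its last choice $o_t$ and at distance $4$ from all others.

\emph{Voters in $\mathcal I_t$.} For $s\ne t$, group $g_s$ has voters $u_s$ and $v_s$. Join $u_s$ to $r_s$ and to $o_t$ by edges of length $1$. Join $v_s$ to $o_t$ alone by an edge of length $1$. Place both voters of $g_t$ at a point joined to $r_t$ and to $o_t$ by edges of length $3$. Extend $d$ by shortest paths. This changes no distance between candidates. For $s\ne t$ we get
\[
\begin{array}{c|cccc}
d & r_s & o_t & S_t\setminus\{r_s,o_t\} & \C\setminus S_t\\ \hline
u_s & 1&1&3&5\\
v_s & 3&1&3&7
\end{array}
\]
So we may give $u_s$ the ranking $\pi(r_s,o_t,S_t)$ and $v_s$ the ranking $\pi(o_t,r_s,S_t)$. List the two voters in the order used to define $\T_{S_t}$. By (iii), group $g_s$ elects $r_s$. The voters of $g_t$ are at distance $3$ from $r_t$ and $o_t$, and farther from every other candidate. We let them rank $r_t$ first, so $g_t$ elects $r_t$ by Observation~\ref{ob:top}.

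\emph{The winner.} The rule $\fov$ receives the same input in all $k$ instances, so it returns the same candidate $w$. By (ii), there is a $t$ with $w\notin S_t$. In $\mathcal I_t$,
\[
\frac{\cost(w)}{\cost(o_t)}\ge\frac{7(k-1)+3}{(k-1)+3}=7-\frac{18}{k+2}.
\]
Letting $k\to\infty$ and using Theorem~\ref{th:dd-upper} proves the last claim.
\end{proof}

\begin{remark}
Moving each $v_s$ to the location of $o_t$ keeps all rankings consistent. The \avgavg\ ratio is then at least $11-60/(k+5)$, so the same instances also approach the upper bound of $11$ of \citet{afv}.
\end{remark}

\section{Distortion Bounds for \detrand}

We now let $\fin$ be randomized, while $\fov$ remains deterministic.

\subsection{Upper Bounds}

The objectives that take a maximum over the groups are easy.

\begin{theorem}
For \maxavg\ and \maxmax, the optimal \detrand\ distortion is $3$.
\end{theorem}
\begin{proof}
Use $\frd$ in the groups and return $r_1$. By Observation~\ref{ob:triangle}, the expected cost is at most $\cost(o)+\frac2{n_1}\sum_{v\in g_1}d(v,o)\le3\,\cost(o)$. A lower bound of $3$ holds for both objectives even for \randrand\ \citep[Theorem~4.6]{abam}.
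\end{proof}

For \avgavg, the difficulty is that the winner is chosen to suit the sampled representatives, while its cost is measured on all voters. The first inequality in \eqref{eq:budget} lets us confine the relevant distances to a short interval, which limits this bias.

\begin{theorem}\label{th:dr-avg}
For \avgavg\ and every $k$,
\[
\D_k((\frd,\fpe))\le5+\min\Big\{\frac12,\sqrt{\frac{2\ln k}{k}}\Big\}.
\]
\end{theorem}
\begin{proof}
Let $\mu=\E X$. Observation~\ref{ob:triangle} gives $\mu\le2k\,\cost(o)$. If $\mu=0$, the winner is optimal, so assume $\mu>0$. For candidates $z,c$, define
\[
\varphi(z,c)=\max\big\{\tfrac23x(c),\ \min\{d(z,c),x(c)\}\big\}\in\big[\tfrac23x(c),\,x(c)\big].
\]
A voter $v$ with first choice $z$ satisfies both $d(v,c)\le d(v,o)+d(z,c)$ and $d(v,c)\le d(v,o)+x(c)$. Hence $d(v,c)-d(v,o)\le\varphi(z,c)$. For every fixed candidate $c$ and index $h$, it follows that
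\[
k\big(\cost(c)-\cost(o)\big)\le x(c)+\sum_{i\ne h}\E\,\varphi(r_i,c).
\]
Put $Z_{h,c}=\sum_{i\ne h}\big(\E\,\varphi(r_i,c)-\varphi(r_i,c)\big)$, and let $H$ be the random winning index. By \eqref{eq:budget}, every outcome satisfies
\begin{equation}\label{eq:bias}
k\big(\cost(w)-\cost(o)\big)\le2X+Z_{H,w}.
\end{equation}

Fix $h,c$ with $q_{h,c}:=\Pr[r_h=c]>0$, and let $p_{h,c}=\Pr[H=h\mid r_h=c]$. The variable $Z_{h,c}$ is independent of $r_h$. It is a sum of $k-1$ independent centered variables, each confined to an interval of length $x(c)/3$. Hoeffding's lemma \citep{hoeffding} gives $\E e^{\lambda Z_{h,c}}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda>0$, where $\sigma=x(c)\sqrt{k-1}/6$. If $p_{h,c}>0$, Jensen's inequality yields
\[
\exp\big(\lambda\,\E[Z_{h,c}\mid H=h,\ r_h=c]\big)\le
\frac{\E[e^{\lambda Z_{h,c}}\mid r_h=c]}{p_{h,c}}\le\frac{e^{\lambda^2\sigma^2/2}}{p_{h,c}}.
\]
Optimizing over $\lambda$ bounds the conditional expectation on the left by $\sigma\sqrt{2\ln(1/p_{h,c})}$. Write $\psi(p)=p\sqrt{\ln(1/p)}$, with $\psi(0)=0$. Summing over $h$ and $c$ gives
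\[
\E Z_{H,w}\le\frac{\sqrt{2(k-1)}}6\sum_{h,c}q_{h,c}\,x(c)\,\psi(p_{h,c}).
\]

With $L=\ln(1/p)$, we have $\psi'(p)=\sqrt L-1/(2\sqrt L)$. So $\psi$ is concave on $[0,1]$, and it increases up to its maximum $1/\sqrt{2e}$ at $p=e^{-1/2}$. The weights $q_{h,c}\,x(c)/\mu$ sum to $1$. By \eqref{eq:budget}, the weighted mean of the $p_{h,c}$ is
\[
\bar p=\frac{\E\,x(w)}{\mu}\le\frac3{k+1}.
\]
Concavity now gives $\E Z_{H,w}\le\frac16\sqrt{2(k-1)}\,\mu\,\psi(\bar p)$. Taking expectations in \eqref{eq:bias}, we obtain
\[
\E\,\cost(w)\le(5+\eta)\,\cost(o),\qquad \eta=\tfrac13\sqrt{2(k-1)}\,\psi(\bar p).
\]
For $k\le3$, we have $\eta\le\sqrt{k-1}/(3\sqrt e)$, which is within the claimed bound. For $k\ge4$, we have $3/(k+1)<e^{-1/2}$, so
\[
\eta\le\sqrt{\frac{2\ln((k+1)/3)}{k+1}} .
\]
This is at most $\sqrt{2\ln k/k}$. Since $(\ln z)/z\le1/e$, it is also at most $\sqrt{2/(3e)}<\frac12$.
\end{proof}

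We turn to \avgmax. Here we use the randomness of the first stage to simulate a lottery in the second. Let
\[
\alpha=\frac{3\sqrt2-4}{2},\qquad\text{so that}\qquad
\frac3{1+2\alpha}=2+\frac{3\alpha}{1-\alpha}=1+\sqrt2=:\rho .
\]
Let $q$ be the least integer with $q\ge\alpha k$ and $q\equiv k\pmod2$. For the rest of this subsection, $Q$ denotes the set obtained by stopping Pair Elimination when $q$ indices remain. Summing Lemma~\ref{le:pair} over the deleted pairs gives, for every $h\in Q$,
\begin{equation}\label{eq:early}
\sum_{i\notin Q}d(r_i,r_h)\le2X,\qquad (k-q)\,x_h\le3\sum_{i\notin Q}x_i .
\end{equation}
Averaging the second inequality over $h\in Q$ and rearranging gives
\begin{equation}\label{eq:mean}
\frac1q\sum_{h\in Q}x_h\le\frac{3X}{k+2q}.
\end{equation}

The \emph{type} of an input to $\fov$ consists of the weak order of the integers $r_1,\dots,r_k$ and the $k$ induced rankings of indices. The type determines $Q$. A \emph{table} assigns to each type an index in its set $Q$, and thus defines a deterministic over-group rule.

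A \emph{cube} is a distribution of inputs of the following form. The rankings of all candidates are fixed. For a set $J\subseteq[k]$, the representatives $r_i$ with $i\notin J$ are also fixed. For $i\in J$, the $r_i$ are independent and uniform on two candidates $r_i^-<r_i^+$, where the intervals $[r_i^-,r_i^+]$, $i\in J$, have a common point. The \emph{dimension} of the cube is $|J|$.

\begin{lemma}\label{le:table}
For all large $k$ there is a table such that, for every cube of dimension at least $k^{1/3}$, every index $h$ and every candidate $c$,
\[
\Pr[\text{the table selects $h$, and }r_h=c]\le\frac1q\Pr[h\in Q,\ r_h=c]+\frac1{k^2}.
\]
\end{lemma}
\begin{proof}
Fix a cube and a common point $\theta$ of its intervals. The signs (negative, zero or positive) of $r_i^--\theta$ and $r_i^+-\theta$ differ. Hence an outcome is determined by the signs of the numbers $r_i-\theta$. A given weak order allows at most $2k+1$ such sign vectors. So every type has probability at most $\gamma=(2k+1)2^{-k^{1/3}}$.

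Choose the entries of the table independently, each uniformly from its set $Q$. The left side of the claim equals
\[
\sum_\tau\Pr[\text{the type is }\tau,\ r_h=c]\cdot\mathbf 1[\text{the entry for $\tau$ is }h].
\]
Its mean over tables is $\frac1q\Pr[h\in Q,\ r_h=c]$. The summands are independent, and their squared ranges sum to at most $\gamma$. By Hoeffding's inequality, the claim fails with probability at most $\exp(-2k^{-4}/\gamma)$.

A cube involves at most $2k$ candidates, and only their relative order and their rankings of one another matter. So there are at most $2^k(2k)^{2k}((2k)!)^{2k}=e^{O(k^2\log k)}$ cubes to consider, whatever the value of $m$. Each has at most $2k$ pairs $(h,c)$ with $\Pr[r_h=c]>0$. Since $1/\gamma$ grows faster than any polynomial in $k$, a union bound finishes the proof.
\end{proof}

\begin{theorem}\label{th:extract}
For every $\varepsilon>0$, there is a \detrand\ mechanism $\Psi$ whose \avgmax\ distortion satisfies $\D_k(\Psi)\le3+2\sqrt2+\varepsilon$ for all sufficiently large $k$.
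\end{theorem}
\begin{proof}
Fix a small $\delta>0$. Let $t_i$ be the first choice of the first voter of $g_i$. Let $U_i$ consist of $t_i$ and all candidates that some voter of $g_i$ ranks above $t_i$. With probability $1-\delta$, the group elects $t_i$. Otherwise it is \emph{active}, and it elects $\min U_i$ or $\max U_i$ by a fair coin. The over-group rule is the table of Lemma~\ref{le:table}, or any table if $k$ is small.

Let $\Delta_i=\cost_i(o)$ and $\Delta=\sum_i\Delta_i=k\,\cost(o)$. We have $x(t_i)\le2\Delta_i$. If $v\in g_i$ ranks $c$ above $t_i$, then $x(c)\le d(v,o)+d(v,t_i)\le4\Delta_i$. Thus $\E X\le2(1+\delta)\Delta$, and always $X\le4\Delta$. By \eqref{eq:early}, every $h\in Q$ satisfies
\[
x_h\le Y:=\frac{12\Delta}{k-q}.
\]
Call $g_i$ \emph{split} if $o\in U_i$ and $|U_i|\ge2$. Below, $o(1)$ denotes a term that tends to zero as $k\to\infty$ with $\delta$ fixed, uniformly over instances.

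\emph{Case 1: at least $\sqrt k$ groups are split.} Let $J$ index the active split groups. Its size is binomial with mean at least $\delta\sqrt k$, so $|J|\ge k^{1/3}$ with probability $1-o(1)$. Condition on the set of active groups and on the coins outside $J$. The input is then a cube with common point $o$. If $|J|\ge k^{1/3}$, multiply the inequality of Lemma~\ref{le:table} by $x(c)$ and sum over the at most $2k$ pairs $(h,c)$ that can win. Each of these has $x(c)\le Y$. If $|J|<k^{1/3}$, use $x(w)\le Y$. Together with \eqref{eq:mean}, this gives
\[
\E\,x(w)\le\frac{3\,\E X}{k+2q}+\Big(\frac2k+o(1)\Big)Y
\le\big(2\rho(1+\delta)+o(1)\big)\cost(o).
\]
By Observation~\ref{ob:triangle}, the same bound holds for $\E\,\cost(w)-\cost(o)$.

\emph{Case 2: fewer than $\sqrt k$ groups are split.} If $g_i$ is not split, then $t_i=o$ or all its voters rank $t_i$ above $o$. If it is also inactive, then $\cost_i(w)\le\Delta_i+d(r_i,w)$. We use this for all such groups outside $Q$, and we use $\cost_i(w)\le\Delta_i+x(w)$ for the others. Let $A$ be the number of active groups. By \eqref{eq:early},
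\[
k\big(\cost(w)-\cost(o)\big)\le2X+\frac{3qX}{k-q}+(\sqrt k+A)\,Y .
\]
The expectation of the right side is at most $\big(2\rho(1+\delta)+\frac{12\delta}{1-\alpha}+o(1)\big)\Delta$.

In both cases the ratio is at most $1+2\rho+19\delta+o(1)$. Since $1+2\rho=3+2\sqrt2$, any $\delta<\min\{1,\varepsilon/19\}$ works.
\end{proof}

\subsection{Lower Bounds}

First we show that Theorem~\ref{th:dr-avg} is asymptotically optimal.

\begin{theorem}\label{th:dr-five}
For \avgavg, every \detrand\ mechanism $\Psi$ with finite distortion satisfies $\D_k(\Psi)\ge5-\frac{12}{k+2}$ for all $k\ge2$, even in the unrestricted model.
\end{theorem}
\begin{proof}
Let $\C=\{r_1,\dots,r_k,o_1,\dots,o_k\}$ and $S_t=\C\setminus\{r_t,o_{t+1}\}$. These sets satisfy (i) and (ii) of Lemma~\ref{le:ramsey}. Build $\mathcal I_t$ as in Theorem~\ref{th:dd-lower}, but keep only the voters $u_s$ and one voter of $g_t$. By Observation~\ref{ob:top}, every group $g_s$ elects $r_s$ with probability $1$. So the winner $w$ is again the same in all $k$ instances. For a $t$ with $w\notin S_t$, the ratio is at least $(5(k-1)+3)/(k+2)$.
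\end{proof}

The remaining bounds concern \avgmax\ in the representative model. A \emph{pattern} is a list of $k$ rankings of $[k]$ in which the $i$th ranking begins with $i$. An input to $\fov$ \emph{follows} a pattern if its representatives are distinct and rank one another as the pattern prescribes.

\begin{lemma}\label{le:sunflower}
Let $\Psi$ be a \detrand\ mechanism with finite distortion. Let $L>k$, and let $m$ be sufficiently large in terms of $k$ and $L$. Suppose that $P$ is a pattern and $G\subseteq[k]$ is a set such that $\fov$ returns some $r_i$ with $i\in G$ on every input with $m$ candidates and groups of size $L$ that follows $P$. Then
\[
\D_k(\Psi)\ge\Big(1-\frac kL\Big)\frac{7k-4}{k+2|G|}.
\]
\end{lemma}
\begin{proof}
Fix a set $F=\{f_i:i\in G\}$ of distinct candidates, and let $M=m-|G|$. For each $L$-set $T\subseteq\C\setminus F$, fix a profile $\pi_T$ with one voter for each $c\in T$, whose ranking has the form
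\[
c\succ T\setminus\{c\}\succ\C\setminus(T\cup F)\succ F .
\]
On this profile, $\fin$ returns a member of $T$ by Observation~\ref{ob:top}. Call a member \emph{light in $T$} if it is returned with probability at most $1/L$. Every $T$ has a light member. Hence some candidate $o$ is light in at least $\frac1M\binom ML=\frac1L\binom{M-1}{L-1}$ sets, which is a $1/L$ fraction of the sets containing it. Of the sets containing $o$, at most a fraction $kL^2/(M-1)<1/L$ meet a given set of at most $kL$ other candidates. So we can greedily choose sets $T_i$, $i\notin G$, in which $o$ is light and which pairwise intersect only in $o$.

Put $o$ at distance $6$ from the members of $F$ and at distance $2$ from every other candidate. Put distinct members of the same $T_i$ at distance $2$, and let all remaining distances be $4$. This is a metric, because every distance from a member of $F$ to another candidate is at least $4$. Add voters as follows and extend $d$ by shortest paths, which creates no shortcuts.
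\begin{itemize}
\item For $i\in G$, all $L$ voters of $g_i$ lie at a point joined to $f_i$ and to $o$ by edges of length $3$, and they rank $f_i$ first. Their distance to $F\setminus\{f_i\}$ is $7$.
\item For $i\notin G$, group $g_i$ has profile $\pi_{T_i}$. The voter with first choice $o$ is joined to $o$ alone by an edge of length $1$. Her distance is $7$ to $F$ and $3$ to all other candidates except $o$. The other voters lie at a point joined to every member of $T_i$ by an edge of length $1$. Their distance is $5$ to $F$ and $3$ to $\C\setminus(T_i\cup F)$.
\end{itemize}
All these rankings are consistent with the distances. Let $R_i=\{f_i\}$ for $i\in G$ and $R_i=T_i\setminus\{o\}$ otherwise. Members of different sets $R_i$ are at distance $4$. We may therefore let each member of $R_i$ order the sets $R_j$ as in the $i$th ranking of $P$.

With probability at least $1-k/L$, no group elects $o$. Then $r_i\in R_i$ for all $i$, so the input follows $P$ and $w\in F$. In that event $k\,\cost(w)=7(k-1)+3$, whereas $k\,\cost(o)=k+2|G|$.
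\end{proof}

\begin{theorem}\label{th:dr-max}
Let $\Psi$ be a \detrand\ mechanism with finite \avgmax\ distortion in the representative model.
\begin{enumerate}
\item[(a)] If $\fov$ is neutral, then $\D_k(\Psi)\ge7-\frac{18}{k+2}$ for all $k\ge2$. Hence the optimal distortion with a neutral over-group rule is exactly $7$.
\item[(b)] In general, $\D_k(\Psi)\ge\frac{57}{11}-\frac{48}{11k}$ whenever $12$ divides $k$. Hence $\D(\Psi)\ge\frac{57}{11}>5.18$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Fix a pattern, $L$ and $m$. Any two inputs that follow the pattern differ by a renaming, so the same index wins in both. Apply Lemma~\ref{le:sunflower} with $|G|=1$ and let $L\to\infty$. Theorem~\ref{th:dd-upper} gives the matching upper bound.

(b) Let $k=12\ell$. Partition $[k]$ into sets $A,B$ of size $5\ell$ and sets $A',B'$ of size $\ell$. Fix a pattern $P$ in which each index ranks itself first and then ranks the others in the order
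\[
A'\succ A\succ B'\succ B\ \text{ if it is in }A\cup A',\qquad
B'\succ B\succ A'\succ A\ \text{ if it is in }B\cup B'.
\]
Suppose that the winning index lies in $A'\cup B'$ on every input that follows $P$. Then Lemma~\ref{le:sunflower}, with $|G|=k/6$ and $L\to\infty$, gives $\D_k(\Psi)\ge\frac{21}4-\frac3k$, which suffices.

Otherwise, by symmetry, some input that follows $P$ has its winning index in $A$. We construct an instance that produces this input. Give each $r_i$ with $i\in A\cup A'$ its own point, and put all other candidates at a single point $o$. Let each $r_i$ with $i\in A'$ be at distance $2$ from all other points, and let the remaining distances between points be $4$. This is a metric consistent with $P$.

Place the voters of the groups in $B\cup B'$ at $o$. For $i\in A\cup A'$, place the voters of $g_i$ at a point joined to $r_i$ and to $o$ by edges of length $d(r_i,o)/2$. Every voter of every group $g_i$ can rank $r_i$ first, so the input occurs with probability $1$. A candidate at $o$ has total cost $\ell+2\cdot5\ell=11\ell$ over the groups. The winner costs $4$ for each group in $B\cup B'$, $3$ for each group in $A'$, $2$ for its own group, and $6$ for each other group in $A$. Its total is $57\ell-4$, and the bound follows.
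\end{proof}

\section{Distortion Bounds for \randrand}

In this section the number of voters $n\ge2$ is fixed, and the worst case is taken over all partitions into groups.

\subsection{Upper Bounds}

Abam et al.\ choose a group uniformly in the second stage. A slight bias toward small groups closes their gap.

\begin{theorem}
For \avgavg, the optimal \randrand\ distortion with $n$ voters is $3-\frac2n$.
\end{theorem}
\begin{proof}
The lower bound of $3-2/n$ is Theorem~4.9 of \citet{abam}. For the upper bound, let $a_i=n_i/(kn_i-1)$ and $A=\sum_ia_i$. Use $\frd$ in the groups and return $r_i$ with probability $a_i/A$.

A voter $v\in g_i$ has weight $\omega_v=1/(kn_i)$ in the objective. Replacing $o$ by $\tp(v)$ does not increase her own cost, and it increases any other voter's cost by at most $2d(v,o)$. She is the dictator with probability $a_i/(An_i)$, and $\frac{a_i}{n_i}(1-\omega_v)=\omega_v$. Hence
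\[
\E\,\cost(w)\le\cost(o)+\frac2A\sum_v\omega_v\,d(v,o)=\Big(1+\frac2A\Big)\cost(o).
\]
The function $z\mapsto z/(kz-1)$ is convex for $z>1/k$. Thus $A\ge n/(n-1)$, and $1+2/A\le3-2/n$.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}
For \avgmax, the optimal \randrand\ distortion with $n$ voters is $3$, even on the line.
\end{theorem}
\begin{proof}
The upper bound of $3$ is Theorem~4.2 of \citet{abam}. For the lower bound, take a single group in which one voter ranks $1\succ\dots\succ m$ and all others have the reverse ranking. Some candidate $c$ wins with probability at most $1/m$. Put $c$ at $0$, the smaller candidates at $-2$ and the larger ones at $2$. Put the first voter at $-1$ and the others at $1$. The rankings are consistent with these positions. Candidate $c$ has cost $1$ and every other candidate has cost $3$, so the ratio is at least $3-2/m$. Let $m\to\infty$.
\end{proof}

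\section{Discussion and Open Problems}

We have determined the \avgmax\ distortion of deterministic distributed voting and closed both gaps for \randrand. Two questions remain for \detrand. For \avgavg, the optimal distortion tends to $5$ as $k\to\infty$, but we only place the worst case over all $k$ in $[5,5.5]$. We conjecture that it is $5$. For \avgmax\ without neutrality, the best guarantee for large $k$ lies between $57/11\approx5.18$ and $3+2\sqrt2\approx5.83$, and the worst case over all $k$ lies in $[57/11,7]$.

Two of our arguments are also far from efficient. Theorem~\ref{th:dd-lower} uses a number of candidates given by Ramsey's theorem, and it would be interesting to know the distortion when $m$ is polynomial in $k$. The table in Theorem~\ref{th:extract} comes from the probabilistic method, and we do not know an efficiently computable substitute.

\begin{thebibliography}{99}\small

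\bibitem[Abam et~al.(2025)]{abam}
M.~Abam, D.~Kareshki, M.~Nilipour, M.~Paydar, and M.~Seddighin.
Tight bounds on the distortion of randomized and deterministic distributed voting. \emph{NeurIPS}, 2025. Theorem numbers refer to arXiv:2509.17134.

\bibitem[Anshelevich et~al.(2018)]{abeps}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences. \emph{Artificial Intelligence}, 264, 2018.

\bibitem[Anshelevich et~al.(2022)]{afv}
E.~Anshelevich, A.~Filos-Ratsikas, and A.~A. Voudouris.
The distortion of distributed metric social choice. \emph{Artificial Intelligence}, 308, 2022.

\bibitem[Anshelevich and Postl(2017)]{ap}
E.~Anshelevich and J.~Postl.
Randomized social choice functions under metric preferences. \emph{Journal of Artificial Intelligence Research}, 58, 2017.

\bibitem[Anshelevich and Sekar(2016)]{as}
E.~Anshelevich and S.~Sekar.
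Blind, greedy, and random: Ordinal approximation algorithms for matching and clustering. arXiv:1512.05504; conference version in \emph{AAAI}, 2016.

\bibitem[arXiv:2612.31472(2026)]{ogo}
Ordinal graph optimization: Minimum spanning trees, minimum cuts, and maximum cuts. arXiv:2612.31472, 2026, Appendix~F.3.

\bibitem[Cai et~al.(2026)]{cai}
Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye.
Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.

\bibitem[Charikar et~al.(2024)]{crww}
M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu.
Breaking the metric voting distortion barrier. \emph{SODA}, 2024.

\bibitem[Filos-Ratsikas et~al.(2020)]{fmv}
A.~Filos-Ratsikas, E.~Micha, and A.~A. Voudouris.
The distortion of distributed voting. \emph{Artificial Intelligence}, 286, 2020.

\bibitem[Filos-Ratsikas and Voudouris(2021)]{fv21}
A.~Filos-Ratsikas and A.~A. Voudouris.
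Approximate mechanism design for distributed facility location. \emph{SAGT}, 2021.

\bibitem[Filos-Ratsikas and Voudouris(2024)]{fv24}
A.~Filos-Ratsikas and A.~A. Voudouris.
Revisiting the distortion of distributed voting. \emph{Theory of Computing Systems}, 68(5):1138--1159, 2024.

\bibitem[Gkatzelis et~al.(2020)]{ghs}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture. \emph{FOCS}, 2020.

\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.

\bibitem[Kizilkaya and Kempe(2022)]{kk}
F.~E. Kizilkaya and D.~Kempe.
Plurality Veto: A simple voting rule achieving optimal metric distortion. \emph{IJCAI}, 2022.

\bibitem[Procaccia and Rosenschein(2006)]{pr}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting. \emph{Cooperative Information Agents}, 2006.

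\bibitem[Ramsey(1930)]{ramsey}
F.~P. Ramsey.
On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30, 1930.

\bibitem[Russo and Zou(2016)]{rz}
D.~Russo and J.~Zou.
Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}, 2016.

\bibitem[Trevisan and Vadhan(2000)]{tv}
L.~Trevisan and S.~Vadhan.
Extracting randomness from samplable distributions. \emph{FOCS}, 2000.

\bibitem[Voudouris(2023)]{voudouris}
A.~A. Voudouris.
Tight distortion bounds for distributed metric voting on a line. \emph{Operations Research Letters}, 51:266--269, 2023.

\bibitem[Yao(1981)]{yao}
A.~C. Yao.
Should tables be sorted? \emph{Journal of the ACM}, 28, 1981.

\bibitem[Ye(2026)]{ye}
Q.~Ye.
Half veto, half maximal lottery, five-halves distortion. arXiv:2608.21202, 2026.

\end{thebibliography}
\end{document}
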